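\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{thmtools,thm-restate}
\usepackage[ruled,noend,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{nosep,topsep=1ex}
\setlist[itemize]{nosep,topsep=1ex}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\vars}{vars}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\free}{free}
\DeclareMathOperator{\rank}{rank}
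\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\hook}{hook}
\DeclareMathOperator{\last}{end}

\begin{document}

\title{Deterministic Equivalence Testing for\\ Read-Once Branching Programs of Bounded Width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Read-once branching programs, also called free binary decision diagrams (FBDDs), store the truth table of a Boolean function in compressed form. Blum, Chandra, and Wegman showed in 1980 that the equivalence of two FBDDs can be tested in randomized polynomial time, and removing the randomness is a long-standing open problem. A deterministic polynomial-time test has been known since 1978 when one of the programs is \emph{ordered}, that is, when it reads the variables in the same order on all inputs.

We give deterministic tests that allow both programs to choose the order adaptively:
\begin{itemize}
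\item An arbitrary FBDD can be compared with an FBDD of \emph{constant width} in polynomial time. It is enough to bound the \emph{order-width} $w$, which counts the sets of unread variables in a layer rather than the nodes, and equals one for ordered programs. For inputs of size $N$, the time is $N^{(2w)^{\bigO(w)}}$.
\item An arbitrary FBDD can be compared with an FBDD driven by a \emph{series-parallel} graph ordering, of any width, in $N^{\bigO(\log N)}$ time.
\item In both results, the arbitrary FBDD can be replaced by a \emph{decision-DNNF}.
\end{itemize}

This derandomizes the Blum--Chandra--Wegman test for every constant width. The case of two unrestricted FBDDs is not resolved here.
\end{abstract}

\section{Introduction}\label{sec:intro}

Can we decide, quickly and without random bits, whether two compressed truth tables are equal? We study this question for \emph{read-once branching programs}, or \emph{FBDDs}. An FBDD is a decision tree in which subtrees may be shared, subject to the condition that no path queries a variable twice. Blum, Chandra, and Wegman~\cite{BCW80} test the equivalence of two FBDDs by evaluating their multilinear extensions at a random point. Their algorithm has become a textbook example of the use of randomness~\cite{Sip12}. No deterministic polynomial-time algorithm is known, and the question is recorded as open in the literature on decision diagrams~\cite{Weg00} and on knowledge compilation~\cite{DM02}.

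Neither of the two obvious approaches gives such an algorithm:
\begin{itemize}
\item Automata are compared by exploring their product. This method also decides containment, which is coNP-complete for FBDDs~\cite{FHS78}. Containment stays hard even for constant width (see Section~\ref{sec:overview}).
\item The randomized test is an identity test for multilinear algebraic branching programs. No deterministic polynomial-time identity test is known for that model.
\end{itemize}

Known deterministic algorithms therefore restrict the order in which variables are read. They fall into two groups:
\begin{itemize}
\item In the first group, both programs are restricted. Bryant~\cite{Bry86} treats \emph{ordered} programs (OBDDs) with a common variable order. Gergov and Meinel~\cite{GM94} and Sieling and Wegener~\cite{SW95} let the order depend on the input through a \emph{graph ordering}, but both programs must use the same one. The identity test of Gurjar, Korwar, Saxena, and Thierauf~\cite{GKST17} applies when each program is a sum of constantly many ordered programs, with unrelated orders.
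\item In the second group, one program is arbitrary. Fortune, Hopcroft, and Schmidt~\cite{FHS78} compare any FBDD with an OBDD in polynomial time. Savick\'y and Wegener~\cite{SaW97} convert any FBDD into an OBDD with a prescribed order, in time polynomial in the input and output sizes.
\end{itemize}

These results do not cover two programs of constant width. Such a program can use exponentially many variable orders, for instance by reading $m$ blocks in turn and letting the first bit of each block choose the order within it. This leads to the following question:

\begin{center}
\emph{Can equivalence be tested deterministically when each program chooses its own order adaptively?}
\end{center}

\paragraph{Our Results}
We show that it can, as soon as one of the two programs has bounded width. In fact, only the choice of the order needs to have bounded width. Arrange the nodes of a program in layers, and label every node with a set of variables that it still regards as unread. Such a \emph{layering} has width $w$ if every layer carries at most $w$ different labels (Definition~\ref{def:layering}). We then say that the program has \emph{order-width} at most $w$. The number of nodes in a layer is unrestricted, and an OBDD has order-width one once its skipped levels are filled in. Below, $N\ge2$ bounds the number of variables and the sizes of all input graphs.

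\begin{restatable}{theorem}{thmain}\label{th:main}
Given an arbitrary FBDD $F$, and an FBDD $G$ with a layering of width $w\ge1$, we can decide deterministically in $N^{(2w)^{\bigO(w)}}$ time whether $F$ and $G$ are equivalent. If they are not, we can find an input on which they differ within the same time.
\end{restatable}

The case $w=1$ gives the theorem of~\cite{FHS78}. To our knowledge, neither part of the next statement was previously known for general constant $w$, even when the same restriction is also placed on $F$.

\begin{restatable}{corollary}{cormain}\label{cor:main}
For every constant $w$, the equivalence of an arbitrary FBDD $F$ and an FBDD $G$ is decidable in deterministic polynomial time in each of the following cases:
\begin{itemize}
\item $G$ is layered, with at most $w$ nodes per layer;
\item $G$ is driven by a given layered graph ordering with at most $w$ nodes per layer.
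\end{itemize}
\end{restatable}

\paragraph{Further Results}
Our second theorem concerns \emph{series-parallel} orderings, which are described by sequences of nested if-then-else statements. They include all tree-shaped orderings, and their width is unbounded.

\begin{restatable}{theorem}{thsp}\label{th:sp}
Given an arbitrary FBDD $F$, a series-parallel graph ordering $H$, and an FBDD $G$ driven by $H$, we can decide deterministically in $N^{\bigO(\log N)}$ time whether $F$ and $G$ are equivalent.
\end{restatable}

Finally, $F$ may also contain conjunctions of subprograms on disjoint sets of variables. Such circuits, called \emph{decision-DNNFs}, are produced by exact model counters. They can be converted into FBDDs of quasi-polynomial size~\cite{BLRS13}, but we avoid that loss.

\begin{restatable}{theorem}{thdnnf}\label{th:dnnf}
The equivalence tests of Theorems~\ref{th:main} and~\ref{th:sp} extend, with the same time bounds, to the case where $F$ is a decision-DNNF.
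\end{restatable}

These results fall short of a polynomial-time test for two arbitrary FBDDs. The exponent in Theorem~\ref{th:main} grows with $w$, and for $n$ variables and $w\ge\log n$ the bound is no better than exhaustive search.

\paragraph{Related Work}
Derandomizing identity testing for general arithmetic circuits would imply circuit lower bounds~\cite{KI04}. For multilinear branching programs, Kush~\cite{Kus26} recently proved a barrier to obtaining lower bounds. Positive results concern special cases, such as the sums of ordered programs mentioned above, and sums of constantly many programs in which every variable labels a single edge~\cite{JQS09}.

In knowledge compilation, the linear order of an OBDD is often replaced by a fixed tree on the variables. Berkholz, Micun, and Razgon~\cite{BMR26} test the equivalence of tree decision diagrams over different trees in polynomial time. There, too, the structure does not depend on the input. Programs with an input-dependent order admit pseudorandom generators~\cite{CLTW23}. These approximate acceptance probabilities additively, so they need not detect a difference on a few inputs.

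\paragraph{Organization of the Paper}
Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:overview} outlines the proofs. Section~\ref{sec:fhs} restates the reduction of~\cite{FHS78} in the form that we need. Section~\ref{sec:chain} contains the main construction, and Section~\ref{sec:main} derives Theorem~\ref{th:main} and Corollary~\ref{cor:main} from it. Theorems~\ref{th:sp} and~\ref{th:dnnf} are proved in Section~\ref{sec:ext}.

\section{Preliminaries}\label{sec:prelim}

All algorithms are deterministic, and all constants hidden by $\bigO(\cdot)$ are absolute. In every statement, $N\ge2$ bounds the number of variables and the number of nodes of each given graph.

\subsection{Assignments}

Fix a set $X$ of variables. All functions map $\{0,1\}^X$ to $\{0,1\}$. An \emph{assignment} is a map $\rho\colon\dom\rho\to\{0,1\}$ with $\dom\rho\subseteq X$. It is an \emph{input} if $\dom\rho=X$. We write $f|\rho$ for the function obtained from $f$ by substituting the values of $\rho$. The assignment $\rho\pi$ agrees with $\rho$ on $\dom\rho$ and with $\pi$ on $\dom\pi\setminus\dom\rho$. Thus $(f|\rho)|\pi=f|\rho\pi$.

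\subsection{Branching Programs}

A \emph{program} is a directed acyclic graph with three kinds of nodes:
\begin{itemize}
\item a \emph{sink} is labeled $0$ or $1$ and has no outgoing edge;
\item a \emph{query node} is labeled by a variable and has a $0$-edge and a $1$-edge;
\item an \emph{idle node} has one outgoing edge.
\end{itemize}
No path may query a variable twice. We put $Q(u)=\{x\}$ if $u$ queries $x$, and $Q(u)=\emptyset$ otherwise. The set $\vars(u)$ consists of the variables queried at nodes reachable from $u$, including $u$ itself. Every edge $u\to u'$ therefore satisfies $\vars(u')\subseteq\vars(u)\setminus Q(u)$. An input selects a path from $u$ to a sink, and the label of this sink defines the function $f_u$. An \emph{FBDD} is a program with a distinguished root.

The program $G|\rho$ arises from $G$ by making every node that queries a variable of $\dom\rho$ idle, keeping only the edge selected by $\rho$. Its node $u$ computes $f_u|\rho$.

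A \emph{region} is a set $R$ of non-sink nodes. An \emph{exit} of $R$ is a node outside $R$ that has an incoming edge from $R$.

\subsection{Layerings}

\begin{definition}[Layering]\label{def:layering}
A \emph{layering} of a region $R$ gives every $u\in R$ an integer $\lambda(u)$, its \emph{layer}, and a set $Y(u)$ with $\vars(u)\subseteq Y(u)\subseteq X$. Every edge $u\to u'$ inside $R$ must satisfy
\[
\lambda(u')=\lambda(u)+1
\qquad\text{and}\qquad
Y(u')\subseteq Y(u)\setminus Q(u).
\]
The layering has \emph{width} $w$ if at most $w$ distinct sets $Y(u)$ occur in each layer. A layering of a program is a layering of the set of all its non-sink nodes.
\end{definition}

A program is \emph{layered} if its non-sink nodes are given layers that satisfy the condition on $\lambda$. Our induction uses regions made of several layered parts.

\begin{definition}[$(w,k)$-region]
A \emph{$(w,k)$-region} is a region partitioned into possibly empty parts $R_1,\dots,R_k$, with no edge from $R_j$ to $R_i$ for $i<j$. If $w\ge1$, each part comes with a layering of width $w$. If $w=0$, no part contains an edge.
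\end{definition}

Algorithms always receive the partition and the layerings together with the region.

\begin{observation}\label{ob:regions}
The following hold for all $w\ge0$.
\begin{enumerate}[label=(\alph*)]
\item A region containing no edge is a $(w,1)$-region, for any choice of sets $Y(u)\supseteq\vars(u)$.
\item If a $(w,k)$-region $R$ and a $(w,k')$-region $R'$ are disjoint, and no edge goes from $R'$ to $R$, then $R\cup R'$ is a $(w,k+k')$-region.
\item Let $R$ be a $(w,k)$-region and $R'$ a region, possibly of another program. Suppose that $\mu\colon R'\to R$ maps edges inside $R'$ to edges. Suppose also that every $z\in R'$ satisfies $Q(z)\subseteq Q(\mu(z))$ and, if $w\ge1$, $\vars(z)\subseteq Y(\mu(z))$. Then $R'$ is a $(w,k)$-region.
\end{enumerate}
\end{observation}
\begin{proof}
For (a), place every node in a layer of its own. For (b), concatenate the partitions. For (c), give $z$ the part, the layer, and the set of $\mu(z)$.
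\end{proof}

In particular, $G|\rho$ inherits every layering of $G$.

\subsection{Graph Orderings}

A \emph{graph ordering}~\cite{GM94,SW95} is an FBDD $H$ with a single sink, whose label is ignored. An FBDD $G$ is \emph{driven by} $H$ if, on every input, the variables queried by $G$ form a subsequence of those queried by $H$.

A program \emph{follows} $H$ if every node $u$ has a \emph{type} $\tau(u)$, which is a node of $H$, such that edges map to edges, $Q(u)\subseteq Q(\tau(u))$, and $u$ is a sink exactly when $\tau(u)$ is. If $G$ follows $H$, then so does $G|\rho$. We use the following standard product construction.

\begin{lemma}\label{lm:follow}
If $G$ is driven by $H$, we can construct in polynomial time an equivalent FBDD that follows $H$ and has at most $N^2$ nodes.
\end{lemma}
\begin{proof}
Bypass the idle nodes of $G$. The new nodes are the pairs $(u,\tau)$ reachable from the pair of roots, and $(u,\tau)$ has type $\tau$. It makes the same query as $\tau$, if any. The second component always advances. The first advances only if $u$ and $\tau$ query the same variable. Paths project to paths of $H$, so no path repeats a variable and every path is selected by some input. By the subsequence property, when $\tau$ is the sink, $u$ is the sink that $G$ reaches on this input. Give $(u,\tau)$ its label.
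\end{proof}

\subsection{Equations}

A \emph{term} $(u,\rho)$ denotes the function $f_u|\rho$. An \emph{equation} asserts that two terms denote the same function. It is \emph{anchored at $u$} if it has the form $f_u|\alpha=f_u|\beta$. An equation anchored at a sink always holds.

An algorithm \emph{reduces} a list of equations to another list if all equations of the first hold exactly when all equations of the second hold. It may instead stop and report, correctly, that the first list contains a false equation. Reductions in this sense compose.

\section{Technical Overview}\label{sec:overview}

\subsection{Programs of Bounded Order-Width}

\paragraph{Difficulty of Running Two Programs Together}
The reduction of~\cite{FHS78} uses the structure of $F$ to replace the question $F\equiv G$ by polynomially many questions $G|\alpha\equiv G|\beta$. If $G$ is ordered, two of its restrictions can be run in lockstep, and this finishes the proof. Otherwise, the restrictions may choose different orders. When one reads a variable that the other reads later, we must remember its value, and the number of equations can grow exponentially.

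We cannot even compute which pairs of nodes are reached on a common input. Given a CNF formula, introduce a new variable for every occurrence of an old one. One program reads the new variables clause by clause and checks that all clauses are satisfied. Another reads them grouped by the old variable and checks that the copies agree. Both have constant width, and they accept a common input exactly when the formula is satisfiable.

\paragraph{Our Approach}
We sweep through $G$ and shorten the list of equations at selected layers, called \emph{cuts}. At a cut, we treat the nodes as unknown functions, which we call \emph{ports}. For an equation and a port $o$, we ask whether the two sides reach $o$ on the same inputs. Unlike joint reachability, this is again an equivalence question, and it concerns only the part of the program before the cut.

Suppose that on some input $\sigma$ the left side reaches $o$ and the right side does not. Let $S$ be the set of variables unread at $o$, and fix all other variables according to $\sigma$. The left side becomes $o$, so the equation expresses $o$ as a restriction of the right side. We record this new equation and substitute the restriction for $o$ everywhere. The substitution may create new ports, but we can ensure that their unread sets are proper subsets of $S$. Every unread set is an intersection of some of the $w$ sets at the cut. Hence there are at most $w$ generations of ports, and $\bigO(N^w)$ recorded equations, \emph{however many equations arrive at the cut}. Only recorded equations are passed to the next cut.

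For $w=1$, an equation between two ports simply merges them, as in the algorithm of Hopcroft and Karp for finite automata~\cite{HK71}. The idea of eliminating an unknown continuation by means of an equation is also used for deterministic pushdown automata~\cite{Sen01}. In our setting an elimination creates new unknowns, and it is the unread sets that bound their number.

It remains to answer the questions about ports. We place a cut at the first layer whose unread sets are all contained in all the unread sets of the previous cut. This rule has two consequences:
\begin{enumerate}
\item Values fixed at one cut are irrelevant at the next, so all arriving equations can share the same ports.
\item Between two cuts, either there is only one layer, or some variable is unread in part of every layer but not in all of it. This variable splits the layers into two regions of smaller width.
\end{enumerate}
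The second property lets us answer the questions by induction on $w$. A similar division into mixing blocks with simpler interiors underlies factorization forests~\cite{Sim90}. Since paths can leave a region at any layer, the inductive statement is a reduction: it moves equations from a region to its exits.

\subsection{Extensions}

In a series-parallel ordering, the two branches of a query meet again at a single node. Two restrictions that take different branches can be compared up to this node, with the simpler branch in the role of $G$. This gives a recursion of logarithmic depth. For decision-DNNFs, we add one condition per conjunction to the reduction of~\cite{FHS78}.

\section{Revisiting the Fortune--Hopcroft--Schmidt Reduction}\label{sec:fhs}

The first lemma is the argument of~\cite{FHS78}, stated without any assumption on $G$. An algebraic version of it appears in~\cite{GKST17}.

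\begin{lemma}\label{lm:anchor}
Let $r$ be a node of a program $F$, and let $(v,\rho)$ be a term of a program $G$. In $N^{\bigO(1)}$ time, we can reduce the equation $f_r=f_v|\rho$ to at most $2N+1$ equations anchored at $v$.
\end{lemma}
\begin{proof}
For every node $a$ of $F$ reachable from $r$, choose a path from $r$ to $a$. The variables queried before $a$ on this path are distinct and lie outside $\vars(a)$. Hence some assignment $\pi_a$ with domain $X\setminus\vars(a)$ selects the path, and $f_r|\pi_a=f_a$. Put $\varphi=f_v|\rho$ and $\varphi_a=\varphi|\pi_a$, and consider these conditions:
\begin{enumerate}
\item $\varphi=\varphi_r$;
\item $\varphi_a|(x{=}\xi)=\varphi_b$ if $a$ queries $x$ and its $\xi$-edge leads to $b$, and $\varphi_a=\varphi_b$ if $a$ is idle with successor $b$;
\item $\varphi_a$ equals the label of $a$ if $a$ is a sink.
\end{enumerate}
If $\varphi=f_r$, then $\varphi_a=f_a$ for all $a$, and the conditions hold. Conversely, the last two conditions give $\varphi_a=f_a$ by induction from the sinks, and the first then gives $\varphi=f_r$.

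For a sink $a$, the assignment $\pi_a$ is an input, so we check the third condition by evaluation. The other conditions are equations anchored at $v$.
\end{proof}

\begin{definition}[Admissible exponent]
To \emph{eliminate} a region $R$ means to reduce a given equation anchored at a node of $R$ to equations anchored at exits of $R$. A number $c\ge1$ is \emph{admissible for $w$} if some algorithm eliminates every $(w,1)$-region in at most $N^c$ steps.
\end{definition}

\begin{lemma}\label{lm:base}
Some constant $c_0$ is admissible for $0$.
\end{lemma}
\begin{proof}
Consider $f_v|\alpha=f_v|\beta$, where $v$ lies in a region containing no edge. All successors of $v$ are exits. If $v$ is idle, replace it by its successor. If $v$ queries $x$, restrict both sides by $x=0$ and by $x=1$. In each of the two resulting equations, both assignments give $x$ a value, so each side equals a term at a successor of $v$. Anchor each equation $f_u|\alpha'=f_{u'}|\beta'$ at $u'$ by applying Lemma~\ref{lm:anchor} with $F=G|\alpha'$.
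\end{proof}

\begin{proposition}\label{pr:compose}
Let $c$ be admissible for $w$. Let $a$ be a node of a program $F$, let $R$ be a $(w,k)$-region of a program $G$, and let $(b,\rho)$ be a term with $b\in R$. In $N^{\bigO(kc)}$ time, we can:
\begin{enumerate}[label=(\alph*)]
\item reduce $f_a=f_b|\rho$ to equations anchored at exits of $R$;
\item if all exits of $R$ are sinks, decide this equation and, if it is false, find an input on which it fails.
\end{enumerate}
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lm:anchor} to obtain equations anchored at $b$. For $i=1,\dots,k$, eliminate $R_i$ from every equation anchored in $R_i$. An exit of $R_i$ lies in a later part or is an exit of $R$. Each round multiplies the number of equations by at most $N^c$, which proves (a).

In (b), all resulting equations hold, so the reduction decides the original equation. To find a failing input, fix the variables one at a time. For a candidate assignment $\pi$, test $f_a|\pi=f_b|\rho\pi$, and keep a value for which this equation is false.
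\end{proof}

\section{Eliminating a Chain in Polynomial Time}\label{sec:chain}

Throughout this section, $w\ge1$, the number $c$ is admissible for $w-1$, and $G$ is a program. We show how to move an equation through a region whose cuts have already been chosen.

\subsection{Preliminaries}

\begin{definition}[Chain]\label{def:chain}
Let $M$ be a region with a layering $(\lambda,Y)$ of width $w$. Let $0=t_0<t_1<\dots<t_L$ be integers, where $L$ is at most the number of nodes of $G$, and suppose that $0\le\lambda(u)<t_L$ for all $u\in M$. Define the \emph{cuts} and \emph{windows}
\[
C_i=\{u\in M:\lambda(u)=t_i\}\quad(0\le i\le L),\qquad
W_i=\{u\in M:t_{i-1}\le\lambda(u)<t_i\}\quad(1\le i\le L),
\]
and put $W_0=\emptyset$. We call $M$, together with sets of variables $Z_0\supseteq Z_1\supseteq\dots\supseteq Z_L$, a \emph{chain of width $w$} if for all $i\in[0\dd L)$:
\begin{enumerate}[label=(C\arabic*)]
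\item\label{c1} $Z_{i+1}\subseteq Y(u)\subseteq Z_i$ for every $u\in C_i$;
\item\label{c2} no node $u\in M$ with $\lambda(u)<t_i$ queries a variable of $Z_{i+1}$;
\item\label{c3} $W_{i+1}$ is a $(w-1,2)$-region whose layerings (if $w\ge2$) use the sets $Y(u)$.
\end{enumerate}
\end{definition}

Fix a chain $M$. Note that $C_{i-1}\subseteq W_i$ and $C_L=\emptyset$.

\begin{definition}[Local equation]
Let $i\in[1\dd L]$. A term $(u,\rho)$ is \emph{$i$-local} if $u\in W_{i-1}\cup C_{i-1}$ and $\dom\rho\cap Z_i=\emptyset$. An equation is $i$-local if both its terms are.
\end{definition}

The sweep has one \emph{stage} for every $i\in[1\dd L]$. Fix $i$, and fix a list $\cE$ of at most $2N^w$ equations that are $i$-local. Put $U=W_{i-1}\cup W_i$. By \ref{c3} and Observation~\ref{ob:regions}(b), $U$ is a $(w-1,4)$-region. Every edge that starts in $U$ ends in $U$, in $C_i$, or at an exit of $M$.

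\begin{definition}[Closed sets and rank]
Let $\cY=\{Y(u):u\in C_i\}$, so that $|\cY|\le w$. A set is \emph{closed} if it is the intersection of $Z_i$ with zero or more members of $\cY$. The \emph{rank} of a closed set $S$ is $\rank(S)=|\{Y\in\cY:S\subseteq Y\}|$. An assignment $\rho$ is \emph{aligned} if $Z_i\setminus\dom\rho$ is closed.
\end{definition}

\begin{lemma}\label{lm:closed}
Let $S$ be closed and let $\rho$ be aligned.
\begin{enumerate}[label=(\alph*)]
\item If $S'\subsetneq S$ is closed, then $\rank(S')>\rank(S)$.
\item If $\dom\pi=X\setminus S$, then $\rho\pi$ is aligned.
\item If $u\in C_i$, then $Y(u)\setminus\dom\rho$ is closed and has rank in $[1\dd w]$.
\item If $i<L$, then $\dom\rho\cap Z_{i+1}=\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
A closed set equals the intersection of $Z_i$ with all members of $\cY$ that contain it. Every member containing $S$ also contains $S'$, and these two families differ because $S\ne S'$. This gives (a).

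An intersection of closed sets is closed, and each $Y\in\cY$ is closed by \ref{c1}. Parts (b) and (c) follow from
\[
Z_i\setminus\dom(\rho\pi)=(Z_i\setminus\dom\rho)\cap S,
\qquad
Y(u)\setminus\dom\rho=(Z_i\setminus\dom\rho)\cap Y(u).
\]
Finally, $Z_{i+1}$ is contained in $Z_i$ and, by \ref{c1}, in all members of $\cY$. It is thus contained in the closed set $Z_i\setminus\dom\rho$, which gives (d).
\end{proof}

\subsection{The Data Structure}

\paragraph{Definitions}
A stage builds a graph $P$ out of restricted copies of nodes of $G$. Every node $z$ of $P$ carries a term $(u,\rho)$ of $G$, and we write $\val(z)=f_u|\rho$. It also carries a set $\free(z)$. There are three kinds of nodes:
\begin{itemize}
\item An \emph{inner node} has $u\in U$, an aligned $\rho$, and $\free(z)=Y(u)\setminus\dom\rho$. It makes the same query as $u$ does in $G|\rho$, if any.
\item A \emph{port} has $u\in C_i$, an aligned $\rho$, and $\free(z)=Y(u)\setminus\dom\rho$. It makes no query and has no outgoing edge. Its rank is the rank of $\free(z)$.
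\item An \emph{outer node} is the node $u$ in a complete copy of $G|\rho$, and has $\free(z)=\vars(u)\setminus\dom\rho$. No edge leaves such a copy.
\end{itemize}
In all cases, $Q(z)\subseteq\free(z)$, and $\val(z)$ depends only on variables in $\free(z)$.

\begin{definition}[Piece]
Let $u\in U$ and let $\rho$ be aligned. To \emph{add a piece} for $(u,\rho)$, we create an inner node with term $(u',\rho)$ for every $u'$ reachable from $u$ in $G|\rho$ by a path inside $U$. These inner nodes form the piece, and the copy of $u$ is its \emph{start}. We also create a new complete copy of $G|\rho$, made of outer nodes.

Each inner node receives the outgoing edges of its original in $G|\rho$. An edge to a node of $U$ stays in the piece. An edge to an exit of $M$ goes to the corresponding new outer node. An edge to $u'\in C_i$ goes to a port for $u'$, which we specify whenever we add a piece.
\end{definition}

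\paragraph{Components}
The data structure consists of:
\begin{enumerate}
\item The graph $P$, in which every piece has a \emph{level} in $[0\dd w]$. Initially, $P$ has one port with term $(u,\emptyset)$ for every $u\in C_i$, and one piece of level $0$ for each side of each equation in $\cE$. All these pieces share the initial ports. Their assignments are aligned because they avoid $Z_i$.
\item For every equation in $\cE$, its \emph{start pair}, formed by the starts of its two pieces.
\item A list $\cD$ of \emph{recorded equations} between terms of $G$, initially empty.
\end{enumerate}

Call an edge $z\to z'$ \emph{sound} if $z$ is idle and $\val(z)=\val(z')$, or if it is the $\xi$-edge of a query of $x$ and $\val(z)|(x{=}\xi)=\val(z')$. We maintain four invariants:
\begin{enumerate}[label=(I\arabic*)]
\item\label{i1} $P$ is acyclic, and every edge $z\to z'$ satisfies $\free(z')\subseteq\free(z)\setminus Q(z)$.
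\item\label{i2} An edge leaving a piece of level $j$ ends in a piece of level greater than $j$, at a port of rank greater than $j$, or at an outer node that is a copy of an exit of $M$.
\item\label{i3} If all equations in $\cE$ hold, then all equations in $\cD$ hold.
\item\label{i4} If all equations in $\cD$ hold, then all edges of $P$ are sound.
\end{enumerate}

\begin{lemma}\label{lm:init}
If an edge of $P$ copies an edge of $G|\rho$ and both its ends carry $\rho$, then it is sound and satisfies the inclusion in \ref{i1}. Moreover, the invariants hold initially.
\end{lemma}
\begin{proof}
Let the edge copy $u\to u'$. It is sound because $f_{u'}$ does not depend on a variable queried at $u$. If its head is an inner node or a port, the inclusion follows from $Y(u')\subseteq Y(u)\setminus Q(u)$. If its head is an outer node, it follows from $\vars(u')\subseteq\vars(u)\setminus Q(u)$, together with $\vars(u)\subseteq Y(u)$ when its tail is an inner node.

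The only other initial edges go from a piece with assignment $\rho$ to a port $(u',\emptyset)$. Since $Y(u')\subseteq Z_i$ and $\dom\rho\cap Z_i=\emptyset$, the term $(u',\rho)$ would give this port the same value and free set. The first claim therefore covers these edges too. The initial graph is acyclic because $G$ is. This proves \ref{i1} and \ref{i4}. Invariant \ref{i2} follows from Lemma~\ref{lm:closed}(c), and \ref{i3} is vacuous.
\end{proof}

For a port $o$, let $P_o$ be obtained from $P$ by turning $o$ into a $1$-sink, and all other ports and all outer nodes into $0$-sinks. Let $P_\bot$ be obtained from $P$ by turning all ports into $0$-sinks and keeping the outer nodes.

\begin{lemma}\label{lm:narrow}
If the invariants hold, then $P_\bot$ and every $P_o$ are programs, and in each of them the inner nodes form a $(w-1,4(w+1))$-region.
\end{lemma}
\begin{proof}
By \ref{i1}, no path repeats a variable, and $\vars(z)\subseteq\free(z)\subseteq Y(u)$ for every inner node $z$ with term $(u,\rho)$. By \ref{i2}, no edge joins different pieces of the same level. Apply Observation~\ref{ob:regions}(c) to the map that sends an inner node to its original in $U$. It shows that the pieces of any one level together form a $(w-1,4)$-region. Edges never decrease the level, so Observation~\ref{ob:regions}(b) combines the $w+1$ levels.
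\end{proof}

\subsection{Implementation of a Stage}

For an input $\sigma$, let $\last(z,\sigma)$ be the port or sink at which the path from $z$ selected by $\sigma$ ends. For a partial assignment, we instead descend until the inputs that extend it are about to separate. The corresponding notion for a submatrix of a grammar-compressed matrix is called a hook in~\cite{DK25}, and we use the same name.

\begin{definition}[Hook]
Let $z$ be a node of $P$ and $\pi$ an assignment. Starting at $z$, follow the edges selected by $\pi$ as long as the current node $z'$ is an inner node with $Q(z')\subseteq\dom\pi$. The node at which we stop is $\hook(z,\pi)$.
\end{definition}

If all edges are sound, induction along these paths gives
\begin{equation}\label{eq:sound}
\val(z)(\sigma)=\val(\last(z,\sigma))(\sigma),
\qquad
\val(z)|\pi=\val(\hook(z,\pi))|\pi.
\end{equation}

\begin{definition}[Conflict]
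A \emph{conflict} is a triple $(a,b,\sigma)$, where $(a,b)$ is a start pair in either order and $\sigma$ is an input, such that:
\begin{enumerate}
\item $o=\last(a,\sigma)$ is a port and $\last(b,\sigma)\ne o$;
\item if $\last(b,\sigma)$ is a port, then $|\free(\last(b,\sigma))|\le|\free(o)|$.
\end{enumerate}
\end{definition}

If a triple satisfies the first condition, then either it or $(b,a,\sigma)$ is a conflict.

\begin{definition}[Resolving a conflict]\label{def:resolve}
Given a conflict $(a,b,\sigma)$, put $o=\last(a,\sigma)$ and $S=\free(o)$. Let $\pi$ be the restriction of $\sigma$ to $X\setminus S$. Let $h=\hook(b,\pi)$, and let $(u,\rho)$ be the term of $h$. We choose a node $o^*$ as follows:
\begin{enumerate}
\item If $h$ is an inner node, add a piece of level $\rank(S)$ for $(u,\rho\pi)$. Create one new port $(u',\rho\pi)$ for every $u'\in C_i$ that the piece needs. Let $o^*$ be the start of the piece.
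\item If $h$ is an outer node, create a new outer copy of $G|\rho\pi$. Let $o^*$ be its node $u$.
\item If $h$ is a port with $\free(h)=S$, let $o^*=h$.
\item If $h$ is a port with $\free(h)\ne S$, let $o^*$ be a new port with term $(u,\rho\pi)$.
\end{enumerate}
Append the equation $\val(o)=f_u|\rho\pi$ to $\cD$. Redirect all edges entering $o$ to $o^*$, and delete $o$.
\end{definition}

In cases 1 and 4, $\rho\pi$ is aligned by Lemma~\ref{lm:closed}(b). In cases 3 and 4, $h=\last(b,\sigma)\ne o$, since $\sigma$ extends $\pi$. The operation is thus well defined. It never deletes a member of a start pair.

\begin{lemma}\label{lm:resolve}
Resolving a conflict preserves the invariants, and every port that it creates has rank greater than that of $o$. In case 2, $u$ is an exit of $M$. In all other cases, the recorded equation is $(i+1)$-local.
\end{lemma}
\begin{proof}
In every case,
\[
\val(o^*)=f_u|\rho\pi\qquad\text{and}\qquad\free(o^*)\subseteq S.
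\]
In case 3, the first equality holds because $\val(h)$ depends only on $S$. The rest is immediate from the construction.

\emph{Invariant \ref{i1}.} New edges satisfy the inclusion by Lemma~\ref{lm:init}. Redirected edges satisfy it because $\free(o^*)\subseteq\free(o)$. No cycle appears, since $o^*$ is a port or reaches only new nodes, which form an acyclic graph.

\emph{Ranks.} In case 1, $h$ queries a variable $x\in S\setminus\dom\rho$, by the definition of the hook. Hence $o^*$ also queries $x$. All new ports are reachable from $o^*$, so their free sets are contained in $S\setminus\{x\}$ by \ref{i1}. In case 4, we have $|\free(h)|\le|S|$ and $\free(h)\ne S$, so $\free(o^*)=\free(h)\cap S\subsetneq S$. In both cases the rank increases by Lemma~\ref{lm:closed}(a).

\emph{Invariant \ref{i2}.} In case 2, the descent from the inner node $b$ enters $h$ from a piece, so $u$ is an exit of $M$ by \ref{i2} for the old graph. Every redirected edge starts in a piece of level less than $\rank(S)$. It now ends in a piece of level $\rank(S)$, at a copy of an exit, or at a port of rank at least $\rank(S)$. An edge leaving a new piece ends at a copy of an exit or at a new port, whose rank exceeds $\rank(S)$.

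\emph{Invariant \ref{i3}.} Suppose that all equations in $\cE$ hold. By \ref{i3} and \ref{i4} for the old graph, all its edges are sound. The nodes before $o$ on the path from $a$ selected by $\sigma$ are inner nodes, and by \ref{i1} none of them queries a variable of $S$. Therefore $\hook(a,\pi)=o$. As $\val(o)$ depends only on $S$, equation~\eqref{eq:sound} yields
\[
\val(o)=\val(o)|\pi=\val(a)|\pi=\val(b)|\pi=\val(h)|\pi=f_u|\rho\pi.
\]
This is the recorded equation.

\emph{Invariant \ref{i4}.} Suppose that all equations in the extended list $\cD$ hold. Then all old edges were sound, and $\val(o)=\val(o^*)$. Redirection thus preserves soundness. New edges are sound by Lemma~\ref{lm:init}.

\emph{Locality.} Since a port exists, $i<L$. The node in the term of $o$ lies in $C_i$, and so does $u$ in cases 3 and 4. In case 1, $u\in U$ queries a variable of $S\subseteq Z_i$. Condition \ref{c2}, applied with index $i-1$, gives $\lambda(u)\ge t_{i-1}$, so $u\in W_i$. In cases 1, 3, and 4, the assignments on both sides are aligned, and hence avoid $Z_{i+1}$ by Lemma~\ref{lm:closed}(d).
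\end{proof}

\begin{lemma}\label{lm:count}
Any sequence of resolutions has length at most $2N^w$. At all times, $P$ has at most $2N^w$ ports and $\bigO(N^{w+1})$ nodes.
\end{lemma}
\begin{proof}
Regard the ports created when $o$ is deleted as the children of $o$. This defines a forest with at most $N$ roots, in which every port has at most $N$ children. Ranks lie in $[1\dd w]$ and increase from parent to child. The number of ports that ever exist is therefore at most $N+N^2+\dots+N^w\le2N^w$. Every resolution deletes one of them.

There are at most $4N^w$ initial pieces. Each initial piece and each resolution contributes at most $N$ inner nodes and $N$ outer nodes.
\end{proof}

\begin{proposition}\label{pr:stage}
In $N^{\bigO(w^2c)}$ time, we can reduce $\cE$ to a list consisting of equations anchored at exits of $M$ and at most $2N^w$ equations that are $(i+1)$-local. If $i=L$, there are no equations of the second kind.
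\end{proposition}
\begin{proof}
The procedure is summarized in Algorithm~\ref{alg:stage}. We initialize the data structure and resolve conflicts until none remains.

To search for a conflict, consider every start pair $(a,b)$ and every port $o$. In $P_o$, an inner node $z$ accepts $\sigma$ exactly when $\last(z,\sigma)=o$. By Lemma~\ref{lm:narrow}, Proposition~\ref{pr:compose}(b) decides whether $a$ and $b$ compute the same function in $P_o$. If they do not, it supplies an input $\sigma$ such that $(a,b,\sigma)$ or $(b,a,\sigma)$ is a conflict.

By Lemma~\ref{lm:count}, eventually all these tests report equality. Then, for every start pair $(a,b)$ and input $\sigma$, the nodes $\last(a,\sigma)$ and $\last(b,\sigma)$ are either the same port or both sinks. Let $\cE_\bot$ assert, for every start pair, that its two nodes compute the same function in $P_\bot$. We claim that
\begin{equation}\label{eq:final}
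\cE\text{ holds}\quad\Longleftrightarrow\quad\cD\text{ and }\cE_\bot\text{ hold}.
\end{equation}
By \ref{i3}, either side implies $\cD$. We may therefore assume $\cD$, so that all edges are sound by \ref{i4}. Fix a start pair $(a,b)$ and an input $\sigma$, and use~\eqref{eq:sound}:
\begin{itemize}
\item If both paths end at the same port, then $\val(a)(\sigma)=\val(b)(\sigma)$, and both nodes output $0$ in $P_\bot$.
\item If both paths end at sinks, then $\val(a)(\sigma)$ and $\val(b)(\sigma)$ are exactly the outputs of $a$ and $b$ in $P_\bot$.
\end{itemize}
Corresponding equations of $\cE$ and $\cE_\bot$ thus hold on the same inputs, which proves~\eqref{eq:final}.

It remains to put $\cD$ and $\cE_\bot$ into the required form. By Lemma~\ref{lm:resolve}, an equation in $\cD$ is $(i+1)$-local, or its right side is a term at an exit of $M$. In the latter case, we anchor it at that exit by Lemma~\ref{lm:anchor}. If $i=L$, there are no ports and $\cD$ is empty.

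We reduce $\cE_\bot$ by applying Proposition~\ref{pr:compose}(a) to the region of inner nodes of $P_\bot$. Equations anchored at former ports hold and are discarded. By \ref{i2}, every other resulting equation is anchored at an outer node whose term $(u,\rho)$ has $u$ an exit of $M$. This node computes $f_u|\rho$, so the equation has the form $f_u|\rho\alpha=f_u|\rho\beta$.

By Lemma~\ref{lm:count}, we use Proposition~\ref{pr:compose} at most $N^{\bigO(w)}$ times. Each use has $k=4(w+1)$ and programs of size $N^{\bigO(w)}$, so it takes $N^{\bigO(w^2c)}$ time.
\end{proof}

\begin{proposition}\label{pr:chain}
Let $M$ be a chain of width $w$, and let $a,b\in C_0$. In $N^{\bigO(w^2c)}$ time, we can reduce $f_a=f_b$ to equations anchored at exits of $M$.
\end{proposition}
\begin{proof}
The equation is $1$-local. Apply Proposition~\ref{pr:stage} for $i=1,\dots,L$. After each stage, output the equations anchored at exits and pass the others to the next stage. Every stage receives at most $2N^w$ equations, and $L\le N$.
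\end{proof}

\section{Testing Equivalence for Bounded Order-Width}\label{sec:main}

\subsection{Choosing the Cuts}

\begin{lemma}\label{lm:cuts}
Let $R$ be a region with a layering of width $w\ge1$, let $v\in R$, and let $R'$ be the set of nodes reachable from $v$ by paths inside $R$. In $N^{\bigO(1)}$ time, we can partition $R'$ into a chain $M$ of width $w$ with $C_0=\{v\}$ and a $(w-1,2)$-region $K$, with no edge from $K$ to $M$.
\end{lemma}
\begin{proof}
Shift the layers so that $\lambda(v)=0$, and let $T$ be the last layer of $R'$. The \emph{class} of $u\in R'$ is the pair $(\lambda(u),Y(u))$. The edges inside $R'$ induce a directed graph on the classes. Along each edge of this graph, the layer grows by one and the set can only shrink. Every class is reachable from the class of $v$. Call a class \emph{live} if it has a path to a class in layer $T$. Every layer in $[0\dd T]$ contains a live class, and every predecessor of a live class is live.

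\emph{The partition.} Let $M$ consist of the nodes of $R'$ that lie in layer $T$ or have a successor in a live class. All of them have live classes, and $v\in M$. Let $K_1$ contain the other nodes with live classes, and let $K_2$ contain the nodes whose classes are not live. Put $K=K_1\cup K_2$.

No node of $K$ has a successor in a live class. Hence no edge goes from $K$ to $M\cup K_1$. The set $K_2$ has at most $w-1$ classes per layer, and is empty if $w=1$. By Observation~\ref{ob:regions}(a,b), $K$ is a $(w-1,2)$-region.

\emph{The cuts.} Put $t_0=0$. Given $t_i\le T$, let $t_{i+1}$ be the smallest $t\in(t_i\dd T]$ such that
\begin{equation}\label{eq:mix}
Y''\subseteq Y'\quad\text{for all live classes }(t_i,Y')\text{ and }(t,Y'').
\end{equation}
If there is no such $t$, put $t_{i+1}=T+1$ and $L=i+1$. Then $L\le T+1\le|R'|$. Let $Z_i$ be the union of the sets of the live classes in layer $t_i$, with $Z_L=\emptyset$. Every live class $(t_i,Y')$ satisfies $Z_{i+1}\subseteq Y'\subseteq Z_i$. This shows that the sets $Z_i$ are nested, and proves \ref{c1}.

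For \ref{c2}, let $u\in M$ satisfy $\lambda(u)<t_i\le T$. It has a successor $u'$ in a live class. A path from that class to layer $T$ passes through a live class $(t_i,Y')$. Therefore
\[
Z_{i+1}\subseteq Y'\subseteq Y(u')\subseteq Y(u)\setminus Q(u).
\]

For \ref{c3}, put $t=t_{i+1}-1$. If $t=t_i$, then $W_{i+1}$ contains no edge and Observation~\ref{ob:regions}(a) applies. Otherwise~\eqref{eq:mix} fails for $t$, so there are live classes $(t_i,Y')$ and $(t,Y'')$ and a variable $x\in Y''\setminus Y'$. Split $W_{i+1}$ into the nodes with $x\in Y(u)$, followed by those with $x\notin Y(u)$. No edge goes from the second part to the first.

A path from $(t_i,Y')$ to layer $T$ shows that every layer in $[t_i\dd t]$ has a class whose set omits $x$. A path from the class of $v$ to $(t,Y'')$ shows that every such layer also has a class whose set contains $x$. Thus $w\ge2$, and each of the two parts has at most $w-1$ sets per layer.
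\end{proof}

\subsection{Induction on the Width}

\begin{proposition}\label{pr:step}
There is an absolute constant $\gamma$ such that, if $w\ge1$ and $c$ is admissible for $w-1$, then $\gamma w^2c$ is admissible for $w$.
\end{proposition}
\begin{proof}
Let $R$ be a $(w,1)$-region of $G$, and consider $f_v|\alpha=f_v|\beta$ with $v\in R$. We proceed in three steps.
\begin{enumerate}
\item Compute $M$ and $K$ by Lemma~\ref{lm:cuts}.
\item Form the disjoint union of $G|\alpha$ and $G|\beta$. Give both copies of each $u\in M$ the layer $\lambda(u)$ and the set $Y(u)$. The two copies of $M$ together form a chain of width $w$ with the same $t_i$ and $Z_i$. Indeed, \ref{c1} and \ref{c2} are inherited, and \ref{c3} follows from Observation~\ref{ob:regions}(c). Apply Proposition~\ref{pr:chain} to the two copies of $v$.

Each resulting equation is anchored at a copy of an exit $u$ of $M$. Prefixing both its assignments with $\alpha$ or with $\beta$, according to the copy, turns it into an equation of $G$ anchored at $u$. Every such $u$ lies in $K$ or is an exit of $R$.
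\item Reduce every equation anchored in $K$ by applying Proposition~\ref{pr:compose}(a) to $K$, with the appropriate restriction of $G$ in the role of $F$. No edge goes from $K$ to $M$, so every exit of $K$ is an exit of $R$.
\end{enumerate}
The second step takes $N^{\bigO(w^2c)}$ time, which also bounds the number of equations that it produces. The third step takes $N^{\bigO(c)}$ time per equation.
\end{proof}

\thmain*
\begin{proof}
By Lemma~\ref{lm:base} and Proposition~\ref{pr:step}, the number $c_0\gamma^w(w!)^2\le(2w)^{\bigO(w)}$ is admissible for $w$. The algorithms for different widths form a single recursive procedure. Apply Proposition~\ref{pr:compose}(b) to the two roots and the region of all non-sink nodes of $G$. If the root of $G$ is a sink, first place an idle root above it, in a layer of its own.
\end{proof}

\cormain*
\begin{proof}
In the first case, $Y(u)=\vars(u)$ defines a layering of width $w$. In the second, apply Lemma~\ref{lm:follow}, and give each node of type $\tau$ the layer of $\tau$ and the set $\vars(\tau)$. This is again a layering of width $w$. Now use Theorem~\ref{th:main}.
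\end{proof}

\section{Testing Equivalence for Further Classes}\label{sec:ext}

\subsection{Series-Parallel Orderings}

\begin{definition}[Series-parallel ordering]
Series-parallel orderings $H$ and their \emph{Strahler numbers} $s(H)$ are defined by three rules:
\begin{enumerate}
\item A single sink is series-parallel, with $s(H)=0$.
\item If $H_0$ and $H_1$ query disjoint sets of variables, identify the sink of $H_0$ with the root of $H_1$. Put $s(H)=\max(s(H_0),s(H_1))$.
\item If neither $H_0$ nor $H_1$ queries $x$, add a root that queries $x$ and whose $\xi$-edge leads to the root of $H_\xi$, and identify the two sinks. We call $H_0$ and $H_1$ the \emph{branches} of the new node, and their common sink its \emph{join}. Put $s(H)=s(H_0)+1$ if $s(H_0)=s(H_1)$, and $s(H)=\max(s(H_0),s(H_1))$ otherwise.
\end{enumerate}
A series-parallel ordering is given by the expression that builds it.
\end{definition}

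By induction, $H$ has at least $2^{s(H)}-1$ query nodes, so $s(H)=\bigO(\log N)$. Also, every query node of $H$ has a branch whose Strahler number is less than $s(H)$.

\thsp*
\begin{proof}
By Lemma~\ref{lm:follow}, after replacing $N$ with $N^2$, we may assume that $G$ follows $H$. We give a recursive algorithm for this case.

Lemma~\ref{lm:anchor} leaves $\bigO(N)$ equations $f_v|\alpha=f_v|\beta$. For each of them, form the disjoint union of $G|\alpha$ and $G|\beta$, which follows $H$. We process the nodes $\tau$ of $H$ in reverse topological order, and group the nodes of type $\tau$ by the function that they compute. The groups of type $\tau(v)$ then decide the equation.

Sinks are grouped by their labels. Suppose that $\tau$ queries $x$, and let $a,b$ have type $\tau$. Let $a_\xi,b_\xi$ be their successors when $x=\xi$. These successors do not depend on $x$. Hence $f_a=f_b$ holds exactly when $f_{a_\xi}=f_{b_\xi}$ for both values of $\xi$. If $a_\xi$ and $b_\xi$ have the same type, we already know the answer.

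Otherwise, their types are the roots of the two branches of $\tau$. Let $j$ be the join of $\tau$. Every path from $a_\xi$ or $b_\xi$ to a sink meets a node of type $j$, and before that queries only variables of its branch. No variable of either branch is queried from $j$ onwards, since $H$ is read-once. It follows that $f_{a_\xi}=f_{b_\xi}$ holds exactly when, for every assignment to the variables of the branches, the two paths reach the same group of type $j$.

For each group $\Gamma$ of type $j$, truncate the programs rooted at $a_\xi$ and $b_\xi$ at the nodes of type $j$. Make the nodes in $\Gamma$ into $1$-sinks and the other nodes of type $j$ into $0$-sinks. The condition above says that these two FBDDs are equivalent for every $\Gamma$. Each of them follows its branch. Each also has at most $N$ nodes, because it lies within one restriction of $G$. We compare them recursively, giving the role of $G$ to one whose branch has Strahler number less than $s(H)$.

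A call takes polynomial time apart from $\bigO(N^4)$ recursive calls. The depth of the recursion is at most $s(H)=\bigO(\log N)$.
\end{proof}

\subsection{Decision-DNNFs}

\begin{definition}[Decision-DNNF]
A \emph{decision-DNNF} is defined like an FBDD, except that it may also contain \emph{conjunction nodes}. Such a node $a$ has two successors $b,b'$ with $\vars(b)\cap\vars(b')=\emptyset$, and computes $f_a=f_b\wedge f_{b'}$.
\end{definition}

\thdnnf*
\begin{proof}
Determine bottom-up which nodes of $F$ are satisfiable. A query or idle node is satisfiable if some successor is, and a conjunction node if both are. Replace every unsatisfiable node by a $0$-sink. Let $r$ be the root of $F$, and let $\varphi$ be the function computed by $G$.

For every node $a$ reachable from $r$, choose a path $r=a_0,\dots,a_m=a$. Choose an assignment $\pi_a$ with domain $X\setminus\vars(a)$ that selects this path at its query nodes and satisfies the other successor at each of its conjunction nodes. This is possible because the requirement at $a_j$ concerns only $\vars(a_j)\setminus\vars(a_{j+1})$. These sets are pairwise disjoint and avoid $\vars(a)$, and satisfying assignments are found by the same bottom-up pass. We then have $f_r|\pi_a=f_a$.

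Put $\varphi_a=\varphi|\pi_a$. Take the three conditions in the proof of Lemma~\ref{lm:anchor}, and add
\[
\varphi_a=\varphi_b\wedge\varphi_{b'}
\]
for every conjunction node $a$ with successors $b,b'$. If $\varphi=f_r$, then $\varphi_a=f_a$ for all $a$, and all conditions hold. Conversely, the conditions imply $\varphi=f_r$ by induction from the sinks.

The programs $G|\pi_b$ and $G|\pi_{b'}$ query only variables of $\vars(b)$ and $\vars(b')$, respectively. Linking the $1$-sinks of the first to the root of the second therefore gives an FBDD for $\varphi_b\wedge\varphi_{b'}$ with at most $2N$ nodes. Thus each of the $\bigO(N)$ conditions compares a restriction of $G$ with an FBDD of size $\bigO(N)$.

Restrictions preserve layerings, so Theorem~\ref{th:main} decides the conditions in the first setting. In the second, we apply Lemma~\ref{lm:follow} to $G$ beforehand. All its restrictions then follow $H$, and the recursive algorithm in the proof of Theorem~\ref{th:sp} decides the conditions.
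\end{proof}

\appendix

\section{Appendix}

\subsection{Pseudo-code from Section~\ref{sec:chain}}

\begin{algorithm}[H]
\caption{\texttt{Stage}$(i,\cE)$}\label{alg:stage}
\DontPrintSemicolon
\KwIn{An index $i\in[1\dd L]$ and a list $\cE$ of at most $2N^w$ equations that are $i$-local.}
\KwOut{The list of Proposition~\ref{pr:stage}, unless a final reduction reports a false equation.}
Build the initial graph $P$ and set $\cD\gets\emptyset$\;
\While{some start pair $(a,b)$ differs in some $P_o$ on an input $\sigma$ (Proposition~\ref{pr:compose}(b))}{
  Swap $a$ and $b$ if $(a,b,\sigma)$ is not a conflict\;
  Resolve $(a,b,\sigma)$, updating $P$ and $\cD$ (Definition~\ref{def:resolve})\;
}
Output the equations of $\cD$ recorded in cases 1, 3, and 4\;
Anchor the other equations of $\cD$ at exits of $M$ (Lemma~\ref{lm:anchor}) and output the results\;
\ForEach{start pair $(a,b)$}{
  Reduce the equality of $a$ and $b$ in $P_\bot$ (Proposition~\ref{pr:compose}(a))\;
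  Output the equations anchored at outer nodes, rewritten as equations of $G$\;
}
\end{algorithm}

\end{document}
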